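\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\co}{\Delta}
\newcommand{\X}{{\cal X}}
\newcommand{\I}{{\cal I}}
\newcommand{\g}{\mathfrak g}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\stat}[2]{\medskip\noindent$\bullet$ {\bf #1.} {\em #2}\medskip}
\newcommand{\pf}{\noindent PROOF: }

\begin{document}

\begin{center}
{\LARGE\bf Complete sets of integrals for Hamiltonians\\[4pt] with coalgebra symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The commuting integrals that Ballesteros and Ragnisco obtained from coproducts of Casimirs are, in general, too few for complete integrability. We extend them to an involutive family of the largest possible size, which is still independent of the Hamiltonian and requires no Casimir. The coalgebra is assumed to have an algebraic dressing action. With one degree of freedom per site the integrals are rational, whether or not the coalgebra is deformed. For Lie coalgebras any number of degrees of freedom is allowed and the integrals are algebraic; for deformed ones an exact condition is given. It follows that the $N$-particle Hamiltonian is integrable by algebraic functions if and only if the motion of the generators is, and that all such Hamiltonians are integrable precisely when the collective symplectic leaves have dimension at most two. A formal quantum version is proven for Lie coalgebras.
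\end{abstract}

\section{Introduction}

The coalgebra method \cite{BR} attaches an $N$-particle Hamiltonian $H^{(N)}=\co^{(N)}(H)$ to each function $H$ of the generators of a Poisson coalgebra $(A,\co)$. Its main theorem says that the partial coproducts $C^{(m)}$ of the Casimirs commute with each other and with every $H^{(N)}$. We call a function that commutes with every $H^{(N)}$ a {\it universal integral}. The method was later enriched with right coproducts, comodule algebras and loop coproducts (see \cite{Rev,Mus}), and it continues to produce new models \cite{GLG,JMZ}.

The number of integrals, however, is often insufficient. With $s$ degrees of freedom per site and $R$ nonlinear Casimirs, the $C^{(m)}$ can give complete integrability only if $s\le R-(R-1)/N$ \cite{BB,Rev}. This excludes the generic leaves of all simple algebras of rank greater than one, and all algebras without Casimirs. Nor is the condition sufficient: for the two-photon algebra one integral is missing \cite{BBH}. In discrete time, it has been conjectured that a system with coalgebra symmetry is Liouville integrable exactly when the evolution of the generators is \cite{GLT}.

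Several results bear on this gap. For generic orbits of reductive Lie algebras, Gaudin algebras and their limits supply complete polynomial families \cite{Gau}, and this extends to a class of non-reductive algebras \cite{YG}. For arbitrary Lie algebras, Vinberg and Yakimova \cite{VY}, extending Sadetov's theorem \cite{Sad}, obtained complete families for Hamiltonian actions of corank $0$ or $2$; the corank of an $N$-particle system grows linearly with $N$. Finally, the $H^{(N)}$ are collective Hamiltonians \cite{GS}, so they fall under the theory of non-commutative integrability \cite{MF,Jov}. That theory yields commuting integrals of class $C^\infty$, built with cut-off functions \cite{BJ}.

This paper completes the coalgebra integrals by rational or algebraic functions, without assuming reductivity. Let $n_N$ be the number of degrees of freedom, and let $2\rho_N$ be the generic rank of the matrix of brackets of the $N$-particle generators. No involutive family of universal integrals has more than $n_N-\rho_N$ independent members. For coalgebras with algebraic dressing action, we show that {\it this bound is attained by a family containing the $C^{(m)}$}:
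\begin{itemize}
\item by rational functions, for every such coalgebra, when each site has one degree of freedom, as in the canonical examples of \cite{BR};
\item by algebraic functions, for every such Lie coalgebra and arbitrary symplectic leaves, including singular ones;
\item by algebraic functions in the remaining deformed cases with integrable sites, under a condition that is also necessary.
\end{itemize}
This leads to an exact integrability criterion for $H^{(N)}$, which is a continuous-time counterpart of the conjecture in \cite{GLT}.

Section 2 fixes the setting. Section 3 introduces the two-body invariants that replace the Casimirs. Section 4 contains the main tool, which transfers a complete involutive family from a Poisson algebra to its commutant. The general classical and quantum results are proven in Section 5 and illustrated in Section 6. Their limitations are discussed in Section 7, and two technical proofs are left to the Appendices.

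\section{Algebraic coalgebras and their realizations}

\subsection{Poisson coalgebras}

Let $K$ be a connected real affine algebraic group with a multiplicative algebraic Poisson bivector $\pi$. Its coordinate ring $A$ is a Poisson coalgebra, with $\co(a)(k,k')=a(kk')$. Each $\xi\in T_e^*K$ defines a right-invariant one-form $\xi^R$ and a {\it dressing field} $v_\xi(b)=\pi(\xi^R,db)$.

We call $(A,\co)$ {\it algebraic} if the dressing fields come from an algebraic action. Precisely, after complexification there must be a connected algebraic group $G$ acting on a variety ${\cal Y}$, and an \'etale map $K\to{\cal Y}$, such that the $v_\xi$ are exactly the lifts of the infinitesimal generators of $G$. This is assumed throughout. The main examples are the following.
\begin{itemize}
\item The {\it Lie coalgebra} $A=S(\g)$ with primitive coproduct, whenever $\ad\g$ is the Lie algebra of an algebraic group. Here $K={\cal Y}=\g^*$. This covers the Lie algebra of every linear algebraic group, hence all semisimple, nilpotent and perfect Lie algebras.
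\item Any $K$ which, together with its dual group $G$, is an algebraic subgroup of an algebraic double ${\cal D}$. Here ${\cal Y}={\cal D}/G$ \cite{STS}. For the standard deformation of a semisimple $\g$ one has ${\cal Y}=G$, with the conjugation action.
\end{itemize}

\subsection{Realizations}

A realization at site $k$ is an analytic Poisson immersion $D_k$ into $K$ of a connected symplectic manifold of dimension $2s_k$. It parametrizes part of a symplectic leaf, as in \cite{BR,BB}. Its image in ${\cal Y}$ lies in one $G$-orbit, of dimension $2s_k$. Hence the Zariski closure $S_k\subset K$ of the image of $D_k$ is irreducible of dimension $2s_k$. Put
\[
S^{(m)}=S_1\times\dots\times S_m,\qquad n_m=s_1+\dots+s_m,\qquad J_m(k_1,\dots,k_m)=k_1\cdots k_m .
\]
The realized coproduct $\co^{(m)}(a)$ is $a^{(m)}=a\circ J_m$. The {\it collective space} $\X_m\subset K$ is the closure of the image of $J_m$. It is an irreducible Poisson variety, whose dimension and generic rank we denote by $d_m$ and $2\rho_m$.

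A function on $S^{(m)}$ is {\it rational} if it is a quotient of realized elements of $A^{\otimes m}$. It is {\it algebraic} if it is a root of a polynomial whose coefficients are rational functions, that is, if it is rational on a finite branched cover. These notions refer to the generators, which may depend on the canonical variables through $\cos q$ or $e^{zp}$.

We work with holomorphic branches near generic points of the complexified varieties, and return to reality in Section 5.2. Algebraic germs are stable under differentiation, composition and the implicit function theorem. For them, functional and algebraic independence coincide.

A Poisson variety of dimension $d$ and rank $2\rho$ will be called {\it integrable} if it carries $d-\rho$ independent algebraic functions in involution. We shall use two known theorems.
\begin{itemize}
\item Rosenlicht \cite{Ros}: for an algebraic group acting on an irreducible variety, the differentials of the rational invariants span the annihilator of the orbit at a generic point.
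\item Vinberg and Yakimova \cite[Theorem 2]{VY}: over any field of characteristic zero, an irreducible coadjoint-invariant subvariety of $\g^*$ of dimension $d$ and rank $2\rho$ carries $d-\rho$ independent polynomials in involution.
\end{itemize}

\subsection{Complete families}

At a generic point of $S^{(m)}$ the bracket is a symplectic form on the cotangent space. We write $\spn F$ for the span of the differentials of a family $F$, and $\rad U=U\cap U^\perp$ for a subspace $U$.

We say that $L$ is {\it complete in} $U$ if $L^\perp\cap U=L$, and that a family $F$ is complete in $U$ if $\spn F$ is. Equivalently, $L$ is a maximal isotropic subspace of $U$. It then contains $\rad U$ and has dimension $\frac12(\dim U+\dim\rad U)$. Directly from the definition,
\begin{equation}\label{sum}
U_1\perp U_2,\quad L_i\ \text{complete in}\ U_i\quad\Longrightarrow\quad L_1+L_2\ \text{complete in}\ U_1+U_2 .
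\end{equation}

Let $Y_m=\spn{a^{(m)}:a\in A}$. This space has dimension $d_m$, and its radical has dimension $d_m-2\rho_m$. Universal integrals have their differentials in $Y_N^\perp$. Therefore an involutive family of them, even a smooth one, has at most
\begin{equation}\label{bound}
\tfrac12\big((2n_N-d_N)+(d_N-2\rho_N)\big)=n_N-\rho_N
\end{equation}
independent members, with equality exactly when it is complete in $Y_N^\perp$.

\section{Two-body invariants}

\subsection{A coalgebra without Casimirs}

Consider the deformed affine algebra, in which $Q=e^{zP}$ and
\[
\{P,B\}=B,\qquad \co(Q)=Q\otimes Q,\qquad \co(B)=B\otimes1+Q\otimes B .
\]
Its dressing fields are spanned by $B\partial_B$ and $B(B\partial_B+Q\partial_Q)$, which generate an algebraic group of projective maps of the plane. There is no Casimir. Nevertheless, $\{Q,B\}=zQB$ implies that $I=B\otimes QB^{-1}$ commutes with $\co(Q)$, and that
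\[
\{I,\co(B)\}=-zQB\otimes Q+QB\otimes zQ=0 .
\]
In the realization $P=p$, $B=e^{-q}$, the functions $(\co^{(m-1)}\otimes id)(I)$ read
\[
I_m=\sum_{k<m}\exp\big(q_m-q_k+z(p_1+\dots+p_{k-1})+zp_m\big),\qquad m=2,\dots,N .
\]
Each $I_m$ commutes with the $m$-th coproducts and with all later sites, hence with the later $I_{m'}$ and with every $H^{(N)}$. Since each one involves a new site, we have $N-1$ independent universal integrals in involution.

Denominators cannot be avoided. For $z=0$, a polynomial in the $P_k,B_k$ that commutes with $\sum P_k$ does not depend on the $B_k$. If it also commutes with $\sum B_k$, it is constant.

\subsection{The general case}

For $m\in\Gamma\subset\{1,\dots,m\}$, let $J_\Gamma=(J_k)_{k\in\Gamma}:S^{(m)}\to K^\Gamma$.

\stat{Proposition 1}{The rational functions of $J_\Gamma$ that commute with all the $a^{(m)}$ form a field closed under the bracket. Their differentials span $\spn{J_\Gamma}\cap Y_m^\perp$.}

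\pf For $k\le m$ write $J_m=J_kh$, where $h$ depends only on the sites after $k$. Fix a point, and let $\xi$ be defined by $da=\xi^R$ at $J_m$. By right invariance, the function $a(\,\cdot\,h)$ has differential $\xi^R$ at $J_k$. Since $J_k$ is a Poisson map,
\begin{equation}\label{diag}
\{a^{(m)},b^{(k)}\}=(v_\xi b)(J_k),
\end{equation}
with the same $\xi$ for all $k$. Applied to each pair of indices in $\Gamma$, this formula shows that the rational functions of $J_\Gamma$ are closed under the bracket. The first assertion then follows from the Jacobi identity.

As $a$ varies, $\xi$ takes all values. Thus $J_\Gamma$ maps the Hamiltonian directions of the $a^{(m)}$ onto the span of the diagonal fields $(v_\xi,\dots,v_\xi)$. In particular, these fields are tangent to the image of $J_\Gamma$, so the closure of that image in ${\cal Y}^\Gamma$ is stable under the diagonal action of $G$. The space $\spn{J_\Gamma}\cap Y_m^\perp$ is the pull-back of the annihilator of the orbit, and Rosenlicht's theorem gives the second assertion.

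\medskip

For $\Gamma=\{m\}$ we see that $\rad Y_m$ is spanned by rational Casimirs of $\X_m$. For $\Gamma=\{1,\dots,m\}$ we see that $Y_m^\perp$ is spanned by rational functions. The functions obtained for $\Gamma=\{m-1,m\}$ will be called {\it two-body invariants}.

Let $V_m$ be the cotangent space of the $m$-th site. Any two of $J_{m-1}$, $k_m$, $J_m$ determine the third, so
\[
W_m:=Y_{m-1}+Y_m=Y_{m-1}\oplus V_m=Y_m+V_m .
\]
The two-body invariants span $Z_m=W_m\cap Y_m^\perp$.

\stat{Proposition 2}{One has $\rad Z_m=\rad Y_{m-1}+\rad Y_m$, and the bracket has rank at most $2s_m$ on $Z_m$. If that rank is at most $2$, in particular if $s_m=1$, then some family of rational two-body invariants is complete in $Z_m$.}

\pf We have $Z_m^\perp=W_m^\perp+Y_m$. Suppose that $w+y\in Z_m$, with $w\in W_m^\perp$ and $y\in Y_m$. Since $Y_m\subset W_m$, we get $w\in\rad W_m=\rad Y_{m-1}$. As $w\perp Y_m$, it follows that $y\in\rad Y_m$. The opposite inclusion is clear.

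In particular $Z_m\cap Y_m\subset\rad Z_m$, so the rank is at most $\dim(W_m/Y_m)\le2s_m$. If the rank is $0$, the rational Casimirs of $\X_{m-1}$ and $\X_m$ are complete in $Z_m$. If it is $2$, we add any two-body invariant whose differential lies outside the radical, as in the corank two argument of \cite{VY}.

\section{Transfer of complete families}

When $Z_m$ has larger rank, commuting invariants have to be constructed. We start from any complete involutive family $f$ on phase space, such as the positions, and turn its members into invariants by evaluating them on a slice. The ingredients are classical: commuting gauge conditions \cite{Fad}, reduction of Lagrangian subspaces \cite{Wei} and invariantization by a cross-section \cite{FO}. What matters here is that no transversality assumption is needed and no differential equation has to be solved.

\stat{Proposition 3}{Let $f_1,\dots,f_n$ be independent algebraic functions in involution on a generically symplectic variety of dimension $2n$. Let $u=(u_1,\dots,u_k)$ be independent algebraic functions whose brackets are functions of $u$, and put $Z=\spn u$. If some algebraic family is complete in $Z^\perp$, then some family of algebraic functions of $u$ is complete in $Z$. The latter can be chosen to commute with every function of $u$ that commutes with all the $f_j$.}

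\pf Let $T_1,\dots,T_t$ be independent and complete in $Z^\perp$. Put $\Theta=\spn T$, $\Lambda=\spn f$ and $U=Z+\Theta$. Then
\[
\Lambda^\perp=\Lambda,\qquad U^\perp=\Theta,\qquad Z\cap\Theta=\rad Z .
\]
After renumbering, there are $T'=(T_1,\dots,T_e)$ and $f'=(f_1,\dots,f_r)$ such that $(du,dT')$ is a basis of $U$ and $(du,dT',df')$ is a basis of $U+\Lambda$. Choose a generic point $x_0$, and subtract constants so that $T'$ and $f'$ vanish there. Near $x_0$,
\[
T_b=\Psi_b(u,T')\quad(b>e),\qquad f_j=\Phi_j(u,T',f')\quad(j>r),
\]
with algebraic germs $\Psi_b$ and $\Phi_j$. We claim that the required family is
\begin{equation}\label{new}
c_b=\Psi_b(u,0),\qquad I_j=\Phi_j(u,0,0).
\end{equation}
The slice $\Sigma=\{T'=f'=0\}$ is mapped by $u$ onto a neighbourhood of $u(x_0)$. Hence a function of $u$ that vanishes on $\Sigma$ is zero.

{\it Involutivity.} The $T_b$ commute with $u$, so $\sum_\beta\{u_\alpha,u_\beta\}\,\partial_\beta\Psi_b(u,T')=0$, where $\partial_\beta=\partial/\partial u_\beta$. Restricting to $\Sigma$, we find that $c_b$ commutes with every function of $u$.

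Next put $F_j=\Phi_j(u,T',0)$. By Taylor's formula,
\begin{equation}\label{F}
F_j=f_j+\sum_{a\le r}\lambda_{ja}f_a
\end{equation}
with holomorphic $\lambda_{ja}$. Since the $f$'s commute, every term of $\{F_i,F_j\}$ contains a factor $f_a$ with $a\le r$. So this bracket vanishes on $\Sigma$. On the other hand, $T'$ commutes with $u$ and with itself, so on $\Sigma$
\[
\{F_i,F_j\}=\sum_{\alpha,\beta}\partial_\alpha\Phi_i(u,0,0)\,\partial_\beta\Phi_j(u,0,0)\,\{u_\alpha,u_\beta\}=\{I_i,I_j\}.
\]
Therefore $\{I_i,I_j\}=0$.

{\it Completeness.} It suffices to work at $x_0$. There $dc_b\equiv dT_b$ modulo $dT'$. Thus the $dc_b$ are $t-e=\dim\rad Z$ independent elements of $\rad Z$, and they span it.

By (\ref{F}), the $dF_j$ are $n-r$ independent elements of $\Lambda\cap U$, a space of dimension $n-r$. Also $dI_j\equiv dF_j$ modulo $\Theta$. Hence $\spn I+\Theta=(\Lambda\cap U)+\Theta$. This space is Lagrangian, because its orthogonal is
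\[
(\Lambda+\Theta)\cap U=(\Lambda\cap U)+\Theta .
\]
If $\zeta\in Z$ is orthogonal to $\spn I$, it is orthogonal to this Lagrangian space, and so belongs to it. Thus $\zeta\in\spn I+(Z\cap\Theta)=\spn{I,c}$, which proves completeness.

Finally, let $h(u)$ commute with all the $f_j$. It also commutes with $T'$, so
\[
0=\{h,f_j\}=\sum_\alpha\{h,u_\alpha\}\,\partial_\alpha\Phi_j(u,T',f') .
\]
Restriction to $\Sigma$ gives $\{h,I_j\}=0$.

\section{The construction of $N$-particle integrals}

\subsection{General results}

\stat{Theorem 4}{Let $(A,\co)$ be an algebraic Poisson coalgebra, realized on sites $S_1,\dots,S_N$. Assume one of the following:
\begin{itemize}
\item[(a)] each site has one degree of freedom;
\item[(b)] $A$ is a Lie coalgebra;
\item[(c)] the varieties $S_m$ and $\X_m$ are integrable for all $m\le N$.
\end{itemize}
Then there are finite families $\I_2,\dots,\I_N$, where $\I_m$ depends only on the $(m-1)$-th and $m$-th coproducts of the generators, with the following properties for every $m\le N$.
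\begin{enumerate}
\item The union $\I_2\cup\dots\cup\I_m$ is in involution and commutes with every $H^{(m)}$.
\item It has $n_m-\rho_m$ independent members, which is the largest possible number.
\item Every Casimir coproduct $C^{(k)}$ with $k\le m$ is an algebraic function of its members.
\end{enumerate}
The functions are rational in case (a), and algebraic in cases (b) and (c).}

\pf By the theorem of Vinberg and Yakimova, (b) implies (c). We construct the families inductively, so that $L_m=\spn{\I_2\cup\dots\cup\I_m}$ is complete in $Y_m^\perp\subset T^*S^{(m)}$. For $m=1$ both spaces are zero. Since $W_m=Y_{m-1}\oplus V_m$, the inductive hypothesis says that $L_{m-1}$ is complete in $W_m^\perp$.

We first find a family $\I_m$ that is complete in $Z_m$. In case (a) it is given by Proposition 2. In case (c) we apply Proposition 3 with the following data:
\begin{itemize}
\item $f$ is the union of complete families on the sites $S_1,\dots,S_m$;
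\item $u$ is a transcendence basis of the field of two-body invariants;
\item $T$ consists of $\I_2,\dots,\I_{m-1}$ and the pull-back of a complete family on $\X_m$.
\end{itemize}
By Proposition 1, the brackets of the $u_\alpha$ are functions of $u$, and $\spn u=Z_m$. By (\ref{sum}), $T$ is complete in $W_m^\perp+Y_m=Z_m^\perp$. So Proposition 3 provides $\I_m$.

In both cases, (\ref{sum}) shows that $L_m=L_{m-1}+\spn{\I_m}$ is complete in
\[
W_m^\perp+Z_m=(W_m^\perp+W_m)\cap Y_m^\perp=(\rad W_m)^\perp\cap Y_m^\perp ,
\]
where the first equality uses $W_m^\perp\subset Y_m^\perp$. Now $\rad W_m\subset L_{m-1}$. Hence any element of $Y_m^\perp$ orthogonal to $L_m$ lies in the space just displayed, and therefore in $L_m$. This closes the induction.

Properties 1 and 2 follow from completeness and (\ref{bound}). Property 3 holds because $dC^{(k)}\in\rad Y_k\subset L_k$.

\medskip

As in \cite{BR}, adding a particle leaves the previous integrals unchanged. The condition on the collective spaces in (c) is forced by the conclusion:

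\stat{Corollary 5}{Let the sites be integrable. There exist $n_N-\rho_N$ independent algebraic universal integrals in involution if and only if $\X_N$ is integrable. In particular, $\X_N$ is integrable in case (a).}

This is Proposition 3, applied to $Z=Y_N^\perp$ and to $Z=Y_N$. Each of these spaces is spanned by a field of rational functions closed under the bracket; for $Y_N^\perp$ this is Proposition 1.

\subsection{Classical mechanical systems}

The generators $a^{(N)}$ evolve under $H^{(N)}$ according to the Hamiltonian system defined by $H$ on $\X_N$. The dimension of that system is at most $\dim K$, whatever the value of $N$.

\stat{Theorem 6}{Let the sites and $\X_N$ be integrable, as they always are in cases (a) and (b), and let $H$ be an algebraic function on $\X_N$.
\begin{enumerate}
\item $H^{(N)}$ has $n_N$ independent algebraic integrals in involution if and only if $H$ has $d_N-\rho_N$ independent algebraic integrals in involution on $\X_N$.
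\item This happens for every $H\in A$ if and only if $\rho_N\le1$.
\end{enumerate}}

\pf By Corollary 5 there is an algebraic family $\I$ that is complete in $Y_N^\perp$. Suppose that $T$ is a complete family of integrals of $H$. By (\ref{sum}), the family $\I\cup T^{(N)}$ is complete in $Y_N+Y_N^\perp=(\rad Y_N)^\perp$. It therefore has $n_N$ independent members, and all of them commute with $H^{(N)}$.

Conversely, let $f$ be a complete involutive family of algebraic integrals of $H^{(N)}$. Apply Proposition 3 with this $f$, with $Z=Y_N$ and with $T=\I$. We obtain a complete algebraic family on $\X_N$, and by the last assertion of that Proposition it commutes with $H$. This proves 1.

If $\rho_N=0$, the rational Casimirs of $\X_N$ already form a complete family. If $\rho_N=1$, we add $H$ to them, or any non-Casimir function when $H$ is itself a Casimir. For $\rho_N\ge2$, an element $H\in A$ with fewer than $d_N-\rho_N$ independent algebraic integrals is constructed in Appendix A.

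\medskip

The first paragraph of the proof applies equally to a smooth $H$ with smooth integrals $T$.

We now return to real phase space. The fields of Proposition 1 are stable under complex conjugation. In case (a) the integrals can therefore be taken real and single-valued, and they are defined outside a hypersurface.

In case (b) all the initial data are real rational functions, and (\ref{new}) is real when $x_0$ is. Choosing the base points successively, we see that any open subset of the real phase space contains an open set on which all the integrals can be taken real analytic. Each integral is algebraic over the field of rational universal integrals. Its finite set of values is thus constant along entire generic trajectories, unlike the local integrals given by the Darboux theorem.

\subsection{Quantum mechanical systems}

Let $A=S(\g)$ be an algebraic Lie coalgebra, with basis $X_1,\dots,X_l$ of $\g$, and let $2\rho$ be the generic dimension of its coadjoint orbits. Take the same realization $D$ at every site. We assume that $D$ is injective on $\g$ and is given by algebraic functions of $s$ canonical pairs. Put $n=Ns$ and $\nu=i\hbar$.

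A quantization of $D$ is a set of formal series $\hat X_i=D(X_i)+O(\nu)$ that satisfy $[\hat X_i,\hat X_j]=\nu c_{ij}^k\hat X_k$ under the Moyal product. Their coefficients are assumed to be algebraic and analytic on the domain of $D$. We write $\hat X_{i,k}$ for the copy at site $k$, and $\hat X_i^{(N)}=\sum_k\hat X_{i,k}$. Let ${\cal A}$ be the Moyal algebra of series in $\nu$ whose coefficients are algebraic germs at a generic point $x_0$ of the $N$-particle phase space.

\stat{Theorem 7}{If $N\ge l$, then ${\cal A}$ contains $n-\rho$ elements with independent classical limits that commute with each other and with all the $\hat X_i^{(N)}$. This number is maximal.}

\pf Since $D$ is an immersion and is injective on $\g$, the function $D(X)$ is constant exactly when $X$ is central. So the centre is either zero or spanned by one element, say $X_l$, with $D(X_l)=1$. Put $d=l$ in the first case and $d=l-1$ in the second.

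Consider the subspace of $\g$ on which $dD(X)$ vanishes at each of $k$ generic points. Its dimension drops with each new point until it reaches the centre. Hence $d_N=d\le n$, and $\X_N$ is either $\g^*$ or the hyperplane $X_l=N$. By homogeneity $\rho_N=\rho$, so maximality follows from (\ref{bound}).

By \cite[Theorem 1 and Section 2]{Yak}, $U(\g)$ contains $l-\rho$ commuting elements $t_a$ with independent principal symbols. These symbols are independent on an open cone, which meets $\X_N$. So at least $d-\rho$ of them remain independent on $\X_N$. We keep $d-\rho$ such elements and set $\hat T_a=\nu^{\deg t_a}\,t_a(\hat X^{(N)}/\nu)$.

Next we choose coordinates. At $x_0$ take a symplectic basis $e_i,e_i^*$ of the cotangent space in which $Y_N$ is spanned by $e_1,\dots,e_{d-\rho},e_1^*,\dots,e_\rho^*$. For $i\le\rho$ put $i'=d-\rho+i$. The covectors $e_i+e_{i'}$ and $e_i^*-e_{i'}^*$, together with the $e_j^*$ for all remaining indices, span a Lagrangian space that meets $Y_N$ trivially. Thus there are affine canonical coordinates centred at $x_0$ with
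\begin{equation}\label{tr}
\spn{q_1,\dots,q_n}\cap Y_N=0 .
\end{equation}
Equivalently, $\spn q+Y_N^\perp$ is the whole cotangent space. After renumbering, $\Sigma=\{q_1=\dots=q_d=0\}$ is therefore transversal to the orbits of $\g$.

The Moyal product is invariant under affine canonical maps. Through an exponential of $\nu\sum\partial_{q_j}\partial_{p_j}$, which preserves ${\cal A}$, it is equivalent to the ordered product
\[
u\star v=\sum_\alpha\frac{\nu^{|\alpha|}}{\alpha!}\,\partial_q^\alpha u\;\partial_p^\alpha v ,
\]
which we use from now on. Write $u\equiv u'$ if $u$ and $u'$ agree on $\Sigma$. The derivatives $\partial_p$ are tangent to $\Sigma$, and $u\star q_j=uq_j$. Hence
\begin{equation}\label{rules}
u\equiv u'\quad\Longrightarrow\quad v\star u\equiv v\star u'\quad\text{and}\quad u\star q_j\equiv u'\star q_j .
\end{equation}

Appendix B shows that for every $u\in{\cal A}$ there is a unique $\sigma(u)\in{\cal A}$ that commutes with the $\hat X_i^{(N)}$ and satisfies $\sigma(u)\equiv u$. If $a,b$ are polynomials in the $\hat X_i^{(N)}$, then (\ref{rules}) gives
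\begin{align*}
\sigma(q_i)\star\sigma(q_j)&\equiv\sigma(q_i)\star q_j\equiv q_iq_j,\\
\sigma(a)\star\sigma(b)&\equiv\sigma(a)\star b=b\star\sigma(a)\equiv b\star a,\\
\sigma(a)\star\sigma(q_j)&\equiv\sigma(a)\star q_j\equiv a\star q_j,\\
\sigma(q_j)\star\sigma(a)&\equiv\sigma(q_j)\star a=a\star\sigma(q_j)\equiv a\star q_j .
\end{align*}
Consider the $n-\rho$ elements $\sigma(q_j)$, $j>d$, and $\sigma(\hat T_a)$. Their commutators vanish on $\Sigma$ and commute with the $\hat X_i^{(N)}$, so they are zero by uniqueness. By (\ref{tr}), their classical limits are independent even after restriction to $\Sigma$. This ends the proof.

\medskip

Suppose that a quantum Hamiltonian is a polynomial in the $\hat X_i^{(N)}$, and commutes with $d-\rho$ commuting polynomials of this kind whose classical limits are independent. By (\ref{sum}) and Theorem 7, it then has $n$ commuting integrals with independent classical limits.

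\section{Some applications}

\subsection{The two-photon coalgebra}

The algebra $h_6$ is realized by the span of $q^2,qp,p^2,\lambda q,\lambda p,\lambda^2$, with $\lambda\neq0$. For $N\ge3$ its collective space is the hyperplane on which the central generator equals $\sum\lambda_k^2$. Thus $d_N=5$ and $\rho_N=2$. The $N-2$ Casimir integrals of \cite{BBH} already attain the bound (\ref{bound}), so the missing integral cannot be universal.

In \cite{BBH,Rev} that integral is sought among the functions of the six generators. Theorem 6 shows that, for algebraic integrals, this ansatz loses nothing. In particular, algebraic integrability for one $N\ge3$ implies it for all $N\ge3$ with the same value of $\sum\lambda_k^2$. The Theorem also shows that some polynomial Hamiltonians of this family are not algebraically integrable.

\subsection{Oscillators with a collective spin}

Let $su(2)$ act irreducibly on $\mathbb C^s=\mathbb R^{2s}$, with $s\ge2$. Let $\g$ be spanned by its three quadratic Hamiltonians, the linear functions and the constants. This algebra is algebraic and non-reductive, with $l=2s+4$ and $\rho=s+1$. Its Weyl symbols give a quantization without corrections.

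Let $\ell_a$ be the three $N$-particle spin generators with their centre-of-mass parts removed. The only nonlinear Casimir is $\sum\ell_a^2$, so the theorem of \cite{BR} gives at most $N-1$ integrals for $Ns$ degrees of freedom. For $N\ge l$, Theorems 4 and 7 give $Ns-s-1$. Therefore the quartic Hamiltonian
\[
H^{(N)}=\kappa_1\ell_1^2+\kappa_2\ell_2^2+\kappa_3\ell_3^2,
\]
with the $\kappa_a$ not all equal, is completely integrable by algebraic functions for every $s$, and formally so in the quantum case. The remaining integrals are $H^{(N)}$ itself and the $s$ total momenta.

\subsection{Standard deformations of higher rank}

Let $K$ be the dual of a complex simple group $G$ with its standard Poisson structure. In the cluster description \cite{Shen}, a finite cover of $K$ has coordinates with $\{x_i,x_j\}=\varepsilon_{ij}x_ix_j$, where the $\varepsilon_{ij}$ are rational up to a common factor. The monomials with exponents in a maximal isotropic sublattice show that $K$ and its generic leaves are integrable.

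A generic pair of elements of $G$ has finite centralizer. By (\ref{diag}), it follows that $\X_m=K$ for $m\ge2$ when the sites are generic leaves. Hence (c) holds. Every site after the first contributes $\frac12(\dim\g-\operatorname{rank}\g)$ complex algebraic integrals, whereas the Casimirs contribute at most $\operatorname{rank}\g$.

\section{Concluding remarks}

Within the class considered here, completeness of the coalgebra method does not depend on the supply of Casimirs. The universal integrals account for all but $\rho_N\le\frac12\dim K$ degrees of freedom, and algebraic integrability is decided on the remaining ones.

The results have some limitations. The commutation theorem of \cite{BR} holds for any coalgebra, while its completion uses an algebraic dressing action. When the sites have several degrees of freedom, our integrals may be finitely multivalued and need not be real on the whole phase space. We do not know whether rational ones always exist, and where the polynomial Gaudin families are complete they remain preferable.

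It is also left open whether condition (c) holds for every algebraic deformed coalgebra. Finally, Theorem 7 is formal in $\hbar$, is restricted to Lie coalgebras with $N\ge\dim\g$, and does not retain the nested form of Theorem 4. Its extension to quantum algebras is a natural next problem.

\appendix

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $\X=\X_N$ have dimension $d$ and rank $2\rho\ge4$. We construct an $H\in A$ with fewer than $d-\rho$ independent algebraic integrals on $\X$. We use two results of Ziglin \cite{Zig}.
\begin{itemize}
\item Given $k$ independent meromorphic germs, there are $k$ polynomials in them whose lowest-order homogeneous parts are independent.
\item The Hamiltonian $E=\frac12(p_1^2+p_2^2+q_1^2q_2^2)$ has no rational integral independent of $E$.
\end{itemize}

Take a smooth real point of $\X$ of rank $2\rho$, and analytic Darboux coordinates $(q_i,p_i,c_a)$ centred there, where the $c_a$ are Casimirs. Give weight $2$ to the $p_i$ and weight $1$ to the other coordinates. Put
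\[
w_i=q_ip_i\quad(3\le i\le\rho),\qquad h=E\,w_3\cdots w_\rho .
\]
Then $h$ is weighted homogeneous. Elements of $A$ realize every finite jet at a smooth point, so there is an $H\in A$ equal to $h$ plus terms of higher weight.

Suppose that $H$ has $d-\rho$ independent algebraic integrals. The coefficients of their monic minimal polynomials are also integrals, as one sees by differentiating along the flow. So $H$ has $d-\rho$ independent rational integrals. The bracket is weighted homogeneous, so the lowest-weight part of a meromorphic integral of $H$ is a rational integral of $h$. Ziglin's lemma applies to these weights after the substitution $p_i\mapsto p_i^2$. It shows that $h$ has $d-\rho$ independent integrals that are rational in $(q,p,c)$.

Let $F$ be any rational integral of $h$, and put $y=(q_1,q_2,p_1,p_2)$. Expand $F$ as an iterated Laurent series $\sum_\alpha F_\alpha(y,w,c)\,q_3^{\alpha_3}\cdots q_\rho^{\alpha_\rho}$, with rational coefficients $F_\alpha$. The equation $\{F,h\}=0$ becomes
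\begin{equation}
\{F_\alpha,E\}=-\Big(\sum_i\frac{\alpha_i}{w_i}\Big)E\,F_\alpha .
\end{equation}
Define the degree of a rational function in $y$ as the top weight of its numerator minus that of its denominator. If $F_\alpha\neq0$, the left side has degree at most $\deg F_\alpha+1$. If also $\alpha\ne0$, the right side has degree $\deg F_\alpha+4$, which is impossible.

Hence $F=F_0$ and $\{F_0,E\}=0$. By Ziglin's second result, $F$ depends functionally on $E$, $w$ and $c$. These are only $1+(\rho-2)+(d-2\rho)=d-\rho-1$ functions, a contradiction.

\section*{Appendix B}

We prove the existence and uniqueness of $\sigma(u)$, in the notation of Section 5.3.

If $X_l$ is central, then $\hat X_l$ is a constant series, because its first non-constant coefficient would Poisson-commute with all the $D(X_i)$. So the derivations $\partial_i=\nu^{-1}[\hat X_i^{(N)},\,\cdot\,]$, $i\le d$, represent $\ad\g$ on ${\cal A}$. Let $G$ be the adjoint group, with exponential coordinates $\xi$ near the identity. The map
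\[
\delta=\exp\Big(\sum\xi_i\partial_i\Big):{\cal A}\longrightarrow\mathbb C[[\xi,q,p]][[\nu]]
\]
is a homomorphism for the product $\star$ in the variables $(q,p)$. Let ${\cal B}$ be the subalgebra of series whose coefficients are algebraic germs on the product of $G$ and phase space.

\medskip\noindent$\bullet$ {\bf a) $\delta({\cal A})\subset{\cal B}$.}

The set ${\cal A}'=\delta^{-1}({\cal B})$ is a $\nu$-adically closed $\mathbb C[[\nu]]$-subalgebra of ${\cal A}$. It is therefore enough to show that every algebraic germ is the classical limit of an element of ${\cal A}'$.

The $\hat X_{i,k}$ belong to ${\cal A}'$, since $\delta$ acts on them by the adjoint matrix. Choose $2n$ of them and subtract constants, to get elements $\hat y$ whose classical limits $y$ are coordinates centred at $x_0$. By the Artin--Mazur theorem \cite{AM}, an algebraic germ vanishing at $x_0$ is a component of the solution $w(y)$, $w(0)=0$, of a polynomial system
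\[
P(y,w)=0,\qquad \det\partial_wP(0,0)\ne0 .
\]
Replace the products in $P$ by $\star$-products in a fixed order. The system $P_\star(\hat y,\hat w)=0$ has a solution $\hat w=w+O(\nu)$ in ${\cal A}$, found order by order by inverting $\partial_wP$.

Likewise, $P_\star(\delta\hat y,W)=0$ has a unique formal solution whose classical limit vanishes at the origin. This solution lies in ${\cal B}$: its classical limit is given by the implicit function theorem, and each further order uses only derivatives, products and the inverse Jacobian. Since $\delta\hat w$ is such a solution, we get $\hat w\in{\cal A}'$, as required.

\medskip\noindent$\bullet$ {\bf b) Invariant extension from $\Sigma$.}

By a), the formula $R(v)=\delta(v)|_\Sigma$ defines a $\mathbb C[[\nu]]$-linear map from ${\cal A}$ to the series with algebraic coefficients on $G\times\Sigma$. Modulo $\nu$, it is the pull-back by the local action map from $G\times\Sigma$ to phase space. That map is algebraic by a), and it is a local isomorphism by transversality. Hence $R$ is bijective modulo $\nu$, and therefore bijective.

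Moreover, $R(\partial_iv)=X_i^LR(v)$, where the $X_i^L$ are the left-invariant vector fields on $G$. So $v$ commutes with all the $\hat X_i^{(N)}$ exactly when $R(v)$ is independent of $\xi$. In that case $R(v)=v|_\Sigma$. Consequently $\sigma(u)=R^{-1}(u|_\Sigma)$ is the unique element with the required properties.

\end{document}
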